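# Resonant dynamical Casimir effect with plasma mirrors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The growth rate of the photon number in a resonantly vibrating one-dimensional cavity is determined for lossless mirrors with a large plasma frequency $\omega_p$. All modes are retained, and the errors are bounded. Between ideal mirrors the photon number grows quadratically in time. Between plasma mirrors it grows exponentially, outside narrow parameter windows, if the amplitude at exact resonance is below $(\pi-2)c/\omega_p$. The exponents are given by the zeros of an explicit function, and relative to the driving rate they decrease only as $\ln\ln\omega_p/\ln\omega_p$. In a range of amplitudes above the critical one, they are bounded by a negative power of $\omega_p$.

## I. Introduction

A moving mirror can create photons from the vacuum [1]. This dynamical Casimir effect (DCE) is strongest in a cavity whose wall vibrates at a multiple of the fundamental frequency [2]. For ideal mirrors in one dimension, an effective Hamiltonian was obtained by Law [3], and the resonant dynamics was solved by Dodonov and Klimov [4,5].

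Saito and Hyuga [6] replaced the boundary conditions by a quantized matter field and derived an effective Hamiltonian for cavity polaritons. For metallic mirrors it equals Law's Hamiltonian times $1-2\eta+4\eta^2$, up to $O(\eta^3)$, where $\eta=c/(L\omega_p)$. This expansion is not uniform in the mode number, so it does not determine the resonant dynamics at long times. They argued qualitatively that the resonance is suppressed near $\omega_p$, either by the unequal level spacing or by leakage into the mirrors.

Other work on imperfect mirrors includes the emission of leaky cavities [7] and pair creation by semitransparent or microscopically modeled mirrors [8–10]. Exponential growth is known when the spectrum is so uneven that only a few modes take part [4,11], and the dependence on the level spacing has been studied numerically [12]. Exponentially growing waves have also been constructed for specially designed periodic potentials [13]. We know of no derivation of the growth rate for nearly ideal dispersive mirrors, where the number of participating modes diverges.

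Here we derive this rate for the metallic model of Ref. [6]. The two mechanisms named there have opposite effects. Unequal spacing returns the photons to the lowest modes and produces exponential growth, whereas leakage removes this feedback. A critical amplitude separates the two regimes. The feedback is of the kind found by Corley and Jacobson in the black hole laser [14], and the analogy between an ideal vibrating cavity and a pair of horizons was pointed out by Martin [15].

Section II reviews the known limits. Section III reduces the quantum problem to an exact matrix equation. Section IV derives a time-independent effective Hamiltonian and the growth rate, and Sec. V concludes. The estimates are proved in the appendices.

## II. Brief review of the resonant cavity

Let the length of an ideal cavity be $L_r+\Delta+\ell\cos\omega_Mt$, where $L_r=p\pi c/\omega_M$ and $p\ge2$ is an integer. For $|\Delta|<\ell\ll L_r$, define the driving rate

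$$\gamma_0=\frac{\omega_M}{L_r}\sqrt{\ell^2-\Delta^2}.\tag{1}$$

In the resonance approximation, the energy created from the vacuum is proportional to $\sinh^2(\gamma_0t/2)$, but the photon number $N$ grows only as $t^2$ [5]. The photons are shifted to ever higher modes, where they no longer stimulate pair creation. If only the lowest mode is kept, one finds instead $N=\sinh^2(\gamma_0t/4)$ for $p=2$ and $\Delta=0$ [4].

For plasma mirrors at rest, the bound frequencies satisfy [6]

$$\omega_nL/c+2\arcsin(\omega_n/\omega_p)=n\pi .\tag{2}$$

The linear term of the arcsine lengthens the cavity by $2c/\omega_p$, which accounts for the factor $1-2\eta+4\eta^2$. The effects found below come from the remaining terms.

## III. Formulation of the vibrating plasma cavity

### A. Field equation and photon number

We set $\hbar=c=\omega_p=1$. In the metallic model of Ref. [6], the transverse canonical momentum of the electrons is conserved along their motion and vanishes for the polariton modes. Eliminating the electrons gives

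$$(\partial_t^2-\partial_z^2+\chi)A=0,\tag{3}$$

where $\chi=0$ for $0<z<L(t)$ and $\chi=1$ elsewhere. We write $h=\omega_M/\omega_p$, $a=\ell\omega_p/c$, and

$$L(t)=L_0+\xi(t),\qquad \xi=a\cos ht,\qquad L_0=L_r-2+d .\tag{4}$$

Thus $d$ plays the role of $\Delta$. We take $h\to0$ with $p$, $a>0$ and $d$ fixed, and assume

$$|d|\le0.9a,\qquad a+d<2,\qquad a-d<\pi .\tag{5}$$

At exact resonance this means $0<a<2$. The motion is called *subcritical* if $a-d<\pi-2$ and *supercritical* if $a-d>\pi-2$. With $\varphi=\arccos(-d/a)$, we have $\gamma_0=ha\sin\varphi/L_r$. Positive constants $C$ and $c_0$ depend only on $p,a,d$, and $\langle x\rangle=1+|x|$.

Let $H_0=-\partial_z^2+\chi(z,0)$ and $\hat b=(H_0^{1/4}\hat A+iH_0^{-1/4}\partial_t\hat A)/\sqrt2$. Then

$$i\partial_t\hat b=H_0^{1/2}\hat b+\tfrac12Q(\hat b+\hat b^\dagger),\qquad Q=H_0^{-1/4}\,\delta\chi\,H_0^{-1/4},$$

where $\delta\chi=\chi(z,t)-\chi(z,0)$. Since $H_0\ge c_0(1-\partial_z^2)$ for fixed $h$, with a constant that may depend on $h$, the Hilbert–Schmidt norm obeys

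$$\|Q\|_{\rm HS}^2\le C_h\iint\frac{|\widehat{\delta\chi}(k-k')|^2}{\langle k\rangle\langle k'\rangle}\,dk\,dk'\le C_h'\|\delta\chi\|_2^2 .$$

Let $\mathcal U(t)$ be the evolution of $(\hat b,\hat b^\dagger)$, and $\mathcal U_0(t)$ the unitary evolution for $Q=0$. Duhamel's formula shows that $\mathcal U-\mathcal U_0$ is Hilbert–Schmidt. By Shale's criterion [16], the dynamics therefore takes place in one Fock space.

Starting from the vacuum, the number $N(t)$ of photons (polaritons) after an integer number of periods is the squared Hilbert–Schmidt norm of the off-diagonal block of $\mathcal U$. Hence

$$\tfrac12(\|\mathcal U(t)\|-1)\le\sqrt{N(t)}\le C_h\int_0^t\|\mathcal U(t')\|\,dt' .$$

By the spectral radius formula, the limit

$$\gamma_*=\lim_{t\to\infty}\frac{\ln[1+N(t)]}{2t}\tag{6}$$

exists, and $e^{2\pi\gamma_*/h}$ is the spectral radius of $\mathcal U(2\pi/h)$.

This operator is unitary plus compact, so its spectrum outside the unit disc consists of eigenvalues. The eigenvectors have finite energy, because the source $\delta\chi A$ in Duhamel's formula is square integrable. Thus $\gamma_*$ is the largest $\operatorname{Im}\omega>0$ for which Eq. (3) has a finite-energy Floquet solution

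$$A=\sum_jA_j(z)e^{-i\omega_jt},\qquad\omega_j=\omega+jh .$$

If there is no such solution, $\gamma_*=0$.

### B. Floquet modes

For $\operatorname{Im}\omega>0$, let $\kappa=\sqrt{1-\omega^2}$ with $\operatorname{Re}\kappa>0$, and let

$$\rho=\kappa+i\omega=e^{i\arcsin\omega}.$$

Then $1/\rho=\kappa-i\omega$, $|\rho|<1$, and $|\rho|$ is comparable to $1/\langle\omega\rangle$. Put $y=z-L_0$, $u=t-y$ and $v=t+y$. Between the mirrors $A=f(u)+g(v)$. Matching at the fixed mirror relates the Floquet components by

$$f_j=-\tau_jg_j,\qquad\tau_j=\rho_j^2e^{2i\omega_jL_0}.$$

For $y>a$, a finite-energy solution has the form

$$A=\sum_j2\rho_j\psi_je^{-i\omega_jt-\kappa_jy},\qquad\psi\in\ell^2 .$$

As in Rayleigh's method for gratings, we use this series up to the surface. Here this is exact. The series converges for all $y$ because $\operatorname{Re}\kappa_j$ is bounded. It equals $A$ by uniqueness for the wave equation with $y$ as the evolution variable, since $|\dot\xi|<1$.

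The surface is $y=Y_-(hu)=Y_+(hv)$, where $Y_\mp(\theta)=a\cos(\theta\pm hY_\mp)$. For a periodic symbol $m$, define a matrix $\operatorname{Op}[m]$ by

$$\sum_k(\operatorname{Op}[m]\psi)_ke^{-ik\theta}=\sum_jm(\theta,\omega_j)\psi_je^{-ij\theta}.$$

Continuity of $\partial_uA$ and $\partial_vA$ gives $f'=F\psi$ and $g'=-G\psi$, with

$$F=\operatorname{Op}[e^{-\rho Y_-}],\qquad G=\operatorname{Op}[\rho^2e^{-Y_+/\rho}].$$

The Floquet problem is therefore

$$M\psi=0,\qquad M=F-\tau G .\tag{7}$$

Conversely, every solution of Eq. (7) gives a Floquet mode. The jump of $A$ along the surface is then constant and has a Floquet multiplier different from one, so it vanishes.

## IV. Solution of the resonant problem

### A. The effective Hamiltonian

Modulo $h$, write

$$\omega=h\nu+i\frac{ha}{L_r}\lambda=h\nu+i\gamma_0\zeta,\qquad\lambda=\zeta\sin\varphi ,$$

where $\nu\in\{0,1/p,\dots,(p-1)/p\}$ labels the nearest resonance. Appendix A shows that every growing mode satisfies

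$$\operatorname{Re}\lambda\le Ce^{-c_0|\lambda|}.\tag{8}$$

Fix a small $\epsilon>0$. All modes with $\operatorname{Re}\lambda\ge h^\epsilon$ then lie in the region

$$\operatorname{Re}\lambda\ge h^\epsilon,\qquad|\lambda|\le C\epsilon\ln(1/h),\tag{9}$$

to which we restrict ourselves. The letter $B$ denotes bounds of the form $h^{-C\epsilon}$, with $C$ independent of $\epsilon$. These absorb factors such as $e^{C|\lambda|}$ and $1/\operatorname{Re}\lambda$.

Label the components by $s=j+\nu$, put $x=hs$, and define

$$V(x)=\frac1a\left[d-2+\frac{2\arcsin(x+i0)}{x}\right].\tag{10}$$

This function is real and increasing on $[0,1]$. It has $\operatorname{Im}V>0$ for $x>1$, and $V(-x)=V(x)^*$. The equation $V(x_t)=1$ has a root $x_t\in(0,1)$ precisely in the subcritical case.

Choose $x_1<x_2<x_3$ in $(x_t,1)$ in the subcritical case, and in $(1,3/2)$ in the supercritical case. Let $X(x)$ be smooth, odd and nondecreasing, equal to $x$ for $|x|\le x_1$, and constant for $x\ge x_2$, with $|X|\le x_2$. With $\sigma=X/h$, define

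$$(Kw)_s=\tfrac12(w_{s+1}+w_{s-1})+\left[V(X)+\frac{i\lambda}{\sigma}\right]w_s .\tag{11}$$

For $\nu=0$ we set $(Kw)_0=i\lambda w_0$, and $X=h$, $\sigma=1$ at that site.

For $|x|\le x_1$, the equation $Kw=0$ is the mode equation of the Hamiltonian

$$\begin{aligned}\hat H^{\rm eff}=-\frac{ha}{pL_r}\Big[&\sum_nnV(hn/p)\,\hat b_n^\dagger\hat b_n+\frac12\sum_n\sqrt{n(n+p)}\,(\hat b_{n+p}^\dagger\hat b_n+{\rm H.c.})\\&+\frac14\sum_{n=1}^{p-1}\sqrt{n(p-n)}\,(\hat b_n^\dagger\hat b_{p-n}^\dagger+{\rm H.c.})\Big],\end{aligned}\tag{12}$$

with $w_{n/p}=\sqrt n\,b_n$ and $w_{-n/p}=\sqrt n\,b_n^\dagger$. The imaginary part of $V$ describes leakage. For constant $V$ one recovers the equations of Ref. [5], up to phases.

Averaging over fast oscillations would not justify Eq. (12), since the motion shifts the highest levels by an amount comparable to their spacing. Instead, Appendix B proves the factorization

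$$MS=EX(K+R),\tag{13}$$

where $S$ and $E$ are invertible and all factors are analytic in $\lambda$.

To measure $R$, we use the norms

$$\|f\|_{\rm in}=\big\||\sigma|^{1/2}f\big\|_2,\qquad\|w\|_{\rm out}=\big\||\sigma|^{-1/2}w\big\|_2$$

in the subcritical case, and $\|f\|_{\rm in}=\|f\|_1$, $\|w\|_{\rm out}=\|w\|_\infty$ in the supercritical case. Writing $\|K^{-1}\|$ for the norm from "in" to "out", we have

$$\|K^{-1}\|\le h^{-1/4}\quad\Longrightarrow\quad\|RK^{-1}\|_{{\rm in}\to{\rm in}}\le\tfrac12 .\tag{14}$$

In that event Eq. (7) has no nonzero solution. The norms apply because any solution $\psi=F^{-1}\tau G\psi$ lies in $\ell^1$.

### B. Characteristic equation

In the subcritical case, define

$$\Theta=\frac2h\int_0^{x_t}\arccos V\,dx,\qquad T=2\ln\frac{2x_t\sin\varphi}{h}+2\int_0^{x_t}\left(\frac{\sin\varphi}{\sqrt{1-V^2}}-1\right)\frac{dx}x,\tag{15}$$

and, with $\mu=e^{2\pi i\nu}$,

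$$D_\nu(\zeta)=\frac{\pi\zeta}{\Gamma(1+\zeta)^2}+e^{-\zeta T}\big[\cos(\Theta-\pi\zeta)-\mu\cos(\Theta+\pi\zeta)\big]+\frac{\mu\pi\zeta\,e^{-2\zeta T}}{\Gamma(1-\zeta)^2}.\tag{16}$$

In the supercritical case, let $D_\nu$ be the first term alone.

Appendix C shows that $\|K^{-1}\|\le B$ if $\nu=0$ or $\operatorname{Re}\lambda\ge1/3$. In the remaining cases $\operatorname{Re}\zeta<4/5$ by Eq. (5). There $K$ is singular exactly at the zeros of an analytic function $\tilde D_\nu$, and

$$\tilde D_\nu=D_\nu+O(Bh^{1/10}),\qquad\|K^{-1}\|\le B\,(1+|\tilde D_\nu|^{-1}).\tag{17}$$

In the supercritical case $|D_\nu|\ge1/B$. For small $\epsilon$, Eq. (14) then excludes all modes in the region (9).

In the subcritical case, consider $\operatorname{Re}\zeta\ge C_1/T$ with a large constant $C_1$. For $1/2\le|\zeta|\le T$, Stirling's formula gives

$$\Gamma(1+\zeta)^2D_\nu=\pi\zeta\,[1+O(e^{-C_1/2})],$$

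so there are no modes. For $|\zeta|\le1/2$, put $Z=\zeta T$. Then

$$\Gamma(1+\zeta)^2D_\nu=\frac\pi T\left\{Z[1+O(e^{-Z})]-\Lambda_\nu e^{-Z}\right\},\qquad\Lambda_\nu=\frac{(\mu-1)T\cos\Theta}{\pi}.$$

The zeros solve $e^{\mathcal F(Z)}=\Lambda_\nu$, where $\mathcal F=Z+\ln Z+O(e^{-Z})$. Since $\mathcal F'=1+O(1/C_1)$, they are simple and uniformly separated in $Z$. For the same reason, $|D_\nu|\ge c_0h^{1/20}$ outside the discs of radius $h^{1/20}$ around them in the $\zeta$ plane.

By Eqs. (14) and (17), there are no modes outside these discs. Inside each disc, $\tilde D_\nu$ has a zero by Rouché's theorem.

We now use the theorem of Gohberg and Sigal [17]. If $K$ and $K+R$ are analytic Fredholm families on a closed disc, and $\|RK^{-1}\|<1$ on its boundary, then they have equally many singular points inside, counted with multiplicity. Here $K$ is a finite-rank perturbation of an invertible matrix, and $M$ is a compact perturbation of $F$. Each disc therefore contains an exact Floquet exponent.

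Finally, every zero obeys

$$|Z|e^{\operatorname{Re}Z}=|\Lambda_\nu|\,[1+O(e^{-\operatorname{Re}Z})].$$

For large $|\Lambda_\nu|$, the equation $\mathcal F=\ln\Lambda_\nu$ has a solution with $|\operatorname{Im}Z|\le\pi+1$. The largest real part is thus $W(|\Lambda_\nu|)+o(1)$, where $W(\Lambda)e^{W(\Lambda)}=\Lambda$ defines the Lambert function.

### C. Growth rate

We have proved the following main result.

**Theorem.** *Assume Eq. (5), and let $h$ be sufficiently small.*

*(i) Let $a-d<\pi-2$, and put $\Lambda=\frac2\pi T|\cos\Theta|\sin(\pi\lfloor p/2\rfloor/p)$. Then*

$$\gamma_*=\frac{\gamma_0}{T}\,[W(\Lambda)+O(1)],\tag{18}$$

*and the remainder in brackets tends to zero as $\Lambda\to\infty$. If $\Lambda$ exceeds a constant, then $\gamma_*>0$ and*

$$\gamma_*=\gamma_0\,[\zeta_{\max}+O(h^{1/20})].\tag{19}$$

*Here $\zeta_{\max}$ is the largest real part of a zero of the functions $D_\nu$, $\nu\ne0$, in $|\zeta|\le1/2$.*

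*(ii) Let $a-d>\pi-2$. Then $\gamma_*\le C\gamma_0h^\epsilon$ for some $\epsilon>0$.*

Since $\Theta$ is proportional to $1/h$, the condition on $\Lambda$ fails only for a fraction $O(1/T)$ of the values of $1/h$. Also $T=2\ln(1/h)+O(1)$. Whenever $|\cos\Theta|$ stays away from zero, the subcritical rate therefore obeys

$$\frac{\gamma_*}{\gamma_0}\sim\frac{\ln\ln(\omega_p/\omega_M)}{2\ln(\omega_p/\omega_M)}.\tag{20}$$

This correction to the ideal value, zero, exceeds every positive power of $\eta$. At exact resonance it is lost when the amplitude crosses

$$\ell_c=(\pi-2)\,c/\omega_p .\tag{21}$$

In terms of rays, a photon climbs to the frequency $x_t\omega_p$ and returns to the lowest modes after a time of about $T/\gamma_0$. There it stimulates further pairs, with a gain that depends on the accumulated phase $\Theta$. At $\ell=\ell_c$ the turning frequency reaches $\omega_p$, and the photon escapes instead.

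For the principal resonance $p=2$, the characteristic equation becomes

$$\tan(\pi\zeta)\,\sinh\!\left[\zeta T+\ln\frac{\Gamma(1-\zeta)}{\Gamma(1+\zeta)}\right]=-\cos\Theta .\tag{22}$$

For $d=0$ and small $a$, we have $V\simeq x^2/3a$ and $T\simeq\ln(24a/h^2)$. As an illustration, $L_r=3$ cm, $c/\omega_p=30$ nm and $\ell=0.3$ nm give $T\simeq22.5$. For $\cos\Theta=-1$, Eq. (22) gives $\zeta\simeq0.085$. This is a third of the single-mode value $1/4$, although $\eta=10^{-6}$.

## V. Conclusions

We have determined the long-time growth rate of the resonant DCE between plasma mirrors, starting from the full field equation with its continuous spectrum. Weak dispersion changes the growth of the photon number from quadratic to exponential, with a rate given by Eq. (16). Raising the amplitude past $\ell_c$ reduces this rate from logarithmically small to at most a power of $\omega_M/\omega_p$.

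The theorem does not decide whether a very weak instability survives in the supercritical case. It also does not cover amplitudes beyond Eq. (5), where further resonances appear.

For experiments, the main restriction is the absence of absorption. The feedback needs low loss up to the frequency $x_t\omega_p$, which a real metal would not provide in the example above. Superconducting circuits, whose dispersion can set in well below the gap frequency, may be a better setting for an analogous effect.

## Appendix A: Proof of the bound (8)

Let $\gamma=\operatorname{Im}\omega>0$. Since $\|(H_0-\omega_j^2)^{-1}\|\le\gamma^{-2}$ and $|\delta\chi|\le1$, a Floquet mode has $\gamma\le1$.

For small $h$, the functions $Y_\pm$ are analytic and bounded in any fixed strip, and $\rho$ is Hölder continuous with exponent $1/2$. Hence $\operatorname{Op}[e^{\rho Y_-}]$ inverts $F$ up to $O(h^{1/2})$ in the matrix algebra with norm $\sum_ke^{5|k|}\sup_j|F_{j+k,j}|$. It follows that $|F^{-1}_{mj}|\le Ce^{-5|m-j|}$. Shifting the $\theta$ contour also gives

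$$|G_{j+k,j}|\le C\langle\omega_j\rangle^{-2}\min\big(1,e^{C\langle\omega_j\rangle-|k|}\big).\tag{A1}$$

Thus $G$ is uniformly bounded. Since $|\tau_j|\le e^{-2\gamma L_0}$, Eq. (7) implies $\gamma\le Ch$.

In this appendix, take $|\operatorname{Re}\omega_0|\le h/2$ and put $w=f'=F\psi$. Let $\alpha=f+g$ be the cavity field continued freely to $y=0$. Writing $f(v)+g(v)=A|_{\rm surface}+f(v)-f(u)$ gives

$$\alpha=\mathcal Tw,\qquad\mathcal T=\operatorname{Op}[2\rho e^{-Y_+/\rho}]F^{-1}+\operatorname{Op}\Big[\int_0^{2Y_+}e^{i\omega y}dy\Big],$$

$$|\mathcal T_{mj}|\le Ce^{Ch|j|-4|m-j|}.\tag{A2}$$

Define $[w]=\sum_je^{-|j|}|w_j|$ and $\mathcal N^2=\sum_{m\ne0}|w_m|^2/|m|$.

Any $w\in\ell^2$ defines a solution near the moving mirror. Its current $J=\sum_m\operatorname{Im}(A_m^*\partial_yA_m)$ obeys

$$\partial_yJ=-2\gamma\sum_m\operatorname{Re}\omega_m|A_m|^2 .$$

For $|y|\le a$, the $L^2$ norms of $A$ and $\partial_tA$ are at most $C\|w\|_2$. The current at $y=a$ therefore differs by $O(\gamma\|w\|_2^2)$ from that of the free continuation at $y=0$. The latter is $\sum_mJ_m$, where

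$$J_m=-2\operatorname{Im}(\alpha_m^*w_m)-\operatorname{Re}\omega_m|\alpha_m|^2 .$$

Apply this to the part of $w$ with $j\ge1$. At $y=a$, each component carries a current with the sign of $\operatorname{Re}\omega_j$. The components with $j\le0$ contribute $O([w]^2)$, by the decay of $F^{-1}$. By Eq. (A2), the current of this part at $y=0$ equals $\sum_{m\ge1}J_m+O([w]^2)$, with $J_m$ evaluated for the full $w$. Treating $j\le-1$ in the same way, we obtain

$$-\sum_{m\ne0}\operatorname{sgn}(m)J_m\le C\gamma\|w\|_2^2+C[w]^2 .$$

For a Floquet mode, the freely continued components satisfy the static equation for $y<0$. Hence

$$-\operatorname{sgn}(m)J_m=2\gamma|\operatorname{Re}\omega_m|\int_{-\infty}^0|A_m|^2dy\ge\frac{c_0\gamma}{h^2}\frac{\langle hm\rangle^4|w_m|^2}{|m|}.$$

Here we used $\int_{-L_0}^0|A_m|^2dy\ge c_0L_0|g_m|^2$ and $|w_m|=|\tau_m\omega_mg_m|$. Since $\langle hm\rangle^4/|m|\ge h$, the term $C\gamma\|w\|_2^2$ can be absorbed, and

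$$\mathcal N^2\operatorname{Re}\lambda\le C[w]^2 .\tag{A3}$$

The condition at the fixed mirror reads $(1-\tau_m)w_m=i\omega_m\tau_m\alpha_m$, with $\tau_m=e^{-2ha\lambda}[1+O(|\omega_m|)]$. Our choice of $\nu$ gives $|1-e^{-2ha\lambda}|\ge c_0h|\lambda|$ and $h|\lambda|\le C$. Multiplying by $e^{-|m|}$ and summing, we find from Eq. (A2)

$$|\lambda|[w]\le C\sum_j\langle j\rangle e^{Ch|j|-|j|}|w_j| .$$

The terms with $\langle j\rangle\le c_0|\lambda|$ can be absorbed on the left. For large $|\lambda|$, the Cauchy–Schwarz inequality applied to the rest gives $[w]\le Ce^{-c_0|\lambda|}\mathcal N$. For bounded $|\lambda|$, Eq. (8) is trivial. Together with Eq. (A3), this proves Eq. (8).

## Appendix B: Derivation of Eqs. (13) and (14)

Let $r_j=h^2(h+||x_j|-1|)^{-3/2}$. On a neighborhood of $|x|\le x_3$, write $\simeq$ for equality of symbols up to $O(Br_j)$, uniformly in a thin strip around real $\theta$.

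To this accuracy, $\arcsin\omega_j$ can be replaced by $\arcsin(x_j+i0)$, smoothed within a distance $h$ of $x=\pm1$. Its $n$th derivative is then $O((h+||x|-1|)^{1/2-n})$. If $m_2=\sum_k\hat m_{2,k}(x)e^{-ik\theta}$, the product $\operatorname{Op}[m_1]\operatorname{Op}[m_2]$ has the symbol

$$\sum_km_1(\theta,x+kh)\,\hat m_{2,k}(x)e^{-ik\theta}\simeq m_1m_2+i(\partial_xm_1)\dot m_2,\tag{B1}$$

by Taylor's formula. A dot means $h\partial_\theta$.

Define

$$\varpi(x)=x[\cos\theta+V(x)]+ih\lambda,\qquad e_0=e^{(1-\rho)\xi}\,\frac{1-e^{2ia\varpi(x)}}{\varpi(X)} .$$

The symbol $e_0$ is bounded and bounded away from zero. It suffices to check this at $\lambda=0$:

- For $|x|\le1$, Eq. (5) gives $|a\varpi(x)|<\pi$.
- For $|x|>1$, we have $|e^{2ia\varpi(x)}|=|\rho|^4<1$.
- The zeros of $\varpi(x)$ and $\varpi(X)$ lie in $|x|<x_1$, where they cancel in the quotient.

On the lattice, $\tau=\rho^2e^{2i\omega(d-2)-2ha\lambda}$ varies slowly. Also $Y_\mp=\xi\pm\xi\dot\xi+O(h^2)$. Equation (B1) therefore gives

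$$Me^\xi\simeq\operatorname{Op}[e_0]\,XK+\operatorname{Op}[\dot\xi\,q(\xi,x)] .$$

The function $q$ may be evaluated at $\lambda=0$. It contains at most one derivative of $\rho$, and it is entire in $\xi$ for $|x|\le x_1$.

We need the fact that $q(\xi,0)=0$. At $x=0$, the coefficient of $\dot\xi$ in $Me^\xi$ has three contributions:

- $-2\xi$ from $Y_\mp$;
- $2(1-d)$ from the product with $\tau$;
- $2(\xi+d)$ from the product with $e^\xi$.

Their sum is $2$. The coefficient in $\operatorname{Op}[e_0]XK$ is $i\partial_x(Xe_0)/a$. It also equals $2$, because $e_0=-2ia$ at $x=0$.

Now take $S=e^\xi e^{\Xi(x)}$ with a diagonal factor $e^\Xi$. Then

$$MS\simeq\operatorname{Op}[e_0e^\Xi]\,XK+\operatorname{Op}\big[\dot\xi e^\Xi(q-i\Xi'Xe_0/a)\big].$$

For $|x|\le x_1$, choose $\Xi'=aq/(ixe_0)$, evaluated at $\xi=-aV(x)$ and $\lambda=0$. This is regular at $x=0$ and integrable at $x=\pm1$. Extend $\Xi$ smoothly so that it is constant for large $|x|$.

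At $\lambda=0$, the last parenthesis is now divisible by $\varpi(X)$. Call the quotient $e_1$, cut it off smoothly beyond $x_3$, and set

$$E=\operatorname{Op}[e^\Xi(e_0+\dot\xi e_1)].$$

The remainder $R_0=MS-EXK$ satisfies

$$|(R_0)_{mj}|\le Br_je^{-c_0|m-j|}\qquad(|x_j|\le x_3).\tag{B2}$$

For the other columns, use the algebra norm $\|Y\|_{\mathcal A}=\sum_k\langle k\rangle\sup_j|Y_{j+k,j}|$. The $k$th diagonals of $M$, $S$, $E$, $XK$ and $\operatorname{Op}[e^{-\Xi}/e_0]$ are $O(\langle k\rangle^{-4})$. For $\tau G$ this follows from Eq. (A1). The other symbols have four bounded $\theta$ derivatives, because $e^{2ix\xi}$ always comes with the factor $\rho^4$.

The leading symbols are uniformly continuous in $x$. Each diagonal of $R_0$ therefore tends to zero uniformly, and dominated convergence gives $\|R_0\|_{\mathcal A}\to0$. The same argument shows that $\operatorname{Op}[e^{-\Xi}/e_0]$ inverts $E$ on both sides up to $o(1)$. Hence $\|E^{-1}\|_{\mathcal A}\le C$.

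This proves Eq. (13) with $R=X^{-1}E^{-1}R_0$. The weights $|X|^{-1}$ and $|X|^{-1/2}$ change by at most a factor $C\langle k\rangle$ over $k$ sites. For $|x_j|\le x_3$, we have $r_j\le Ch^2$ in the subcritical case, and $\sum_jr_j/|X_j|\le Ch^{1/2}$ in the supercritical case. Consequently

$$\|Rw\|_{\rm in}\le Bh^{1/2}\|w\|_{\rm out}+o(1)\,\|1_{|x|>x_3}w\|_{\rm in}.$$

For $|x|\ge x_2$, the diagonal of $K$ is constant on each side and lies at a fixed distance from $[-1,1]$. There $w=K^{-1}f$ is the convolution of $f$ with an exponentially decaying kernel, plus a decaying exponential matched at $\pm x_2$. If $\|K^{-1}\|\le h^{-1/4}$, this gives $\|1_{|x|>x_3}w\|_{\rm in}\le C\|f\|_{\rm in}$, and Eq. (14) follows.

## Appendix C: Calculations for the recurrence

### 1. Half-lines

Let $K_+$ be the restriction of $K$ to $s>0$. The negative half-line is reduced to this one by $w_s\to w_{-s}^*$, $\lambda\to\lambda^*$ and $\nu\to1-\nu$.

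Denote the diagonal of $K_+$ by $v_s$. Since $\operatorname{Im}v_s\ge\operatorname{Re}\lambda/\sigma$, the matrix $K_+$ is invertible, and $K_+w=f$ implies

$$\sum_s\operatorname{Im}v_s\,|w_s|^2=\operatorname{Im}\sum_sw_s^*f_s .\tag{C1}$$

In the subcritical case this gives $\|K_+^{-1}\|\le1/\operatorname{Re}\lambda$.

In the supercritical case, take $s\ge s_0=C\langle\lambda\rangle$. There $|\operatorname{Re}v_s|\le1-c_0$, and $v_s$ has small increments and bounded total variation. The quantity

$$\mathcal E_s=|w_s|^2+|w_{s-1}|^2+2\operatorname{Re}v_s\operatorname{Re}(w_s^*w_{s-1})$$

is comparable to $|w_s|^2+|w_{s-1}|^2$, and

$$\mathcal E_{s+1}-\mathcal E_s=2\operatorname{Re}(v_{s+1}-v_s)\operatorname{Re}(w_s^*w_{s+1})+2\operatorname{Re}\big[(w_{s+1}-w_{s-1})^*(f_s-i\operatorname{Im}v_s\,w_s)\big].$$

Use $\operatorname{Im}v_s\le\operatorname{Im}v_{s\pm1}+|v_s-v_{s\pm1}|$ together with Eq. (C1). Gronwall's inequality, applied from infinity, gives $\mathcal E_s\le C\|f\|_1\|w\|_\infty$. Running the recurrence over the remaining sites costs a factor $\prod_{s\le s_0}(C+2|\lambda|/s)\le e^{C\langle\lambda\rangle}$. Thus $\|K_+^{-1}\|\le B$ in both cases.

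For $\nu=0$, the central row fixes $w_0$, and the two half-lines are then solved separately. Hence $\|K^{-1}\|\le B$.

For $\nu\ne0$, let $\Phi^\pm$ be the solutions decaying as $s\to\pm\infty$. Put $m_+=\Phi^+_\nu/\Phi^+_{\nu-1}$ and $m_-=\Phi^-_{\nu-1}/\Phi^-_\nu$. The denominators are nonzero because the half-line matrices are invertible. Solving $Kw=f$ on each half-line leaves two equations for $w_{\nu-1}$ and $w_\nu$, with determinant $1-m_+m_-$. Therefore

$$\|K^{-1}\|\le B\,(1+|1-m_+m_-|^{-1}).\tag{C2}$$

Equation (C1) gives $|m_+|\le\nu/(2\operatorname{Re}\lambda)$ and $|m_-|\le(1-\nu)/(2\operatorname{Re}\lambda)$. For $\operatorname{Re}\lambda\ge1/3$, it follows that $|m_+m_-|\le9/16$. We may now assume $0<\operatorname{Re}\zeta<4/5$.

### 2. Decaying solutions

We construct $\Phi^+$ approximately by the discrete WKB method [18], and then correct it with $K_+^{-1}$.

Let $\cos\vartheta(x)=-V(X)$ with $\vartheta(0)=\varphi$, and define

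$$w_s^\pm=\sqrt{\frac{\sin\varphi}{\sin\vartheta}}\,\exp\Big[\pm\frac ih\int_0^x\vartheta\,dx'\mp\lambda I(x)\Big].$$

Here $I'=1/(X\sin\vartheta)$, and $I-\ln(2s\sin\varphi)/\sin\varphi\to0$ as $x\to0$. For $s\ge h^{-1/2}$ and away from $x_t$, Taylor expansion gives

$$|(Kw^\pm)_s|\le B(\sigma^{-2}+r_j)|w_s^\pm| .$$

For $s\sim h^{-1/2}$, these functions agree, with relative error $O(Bh^{1/2})$, with

$$e_s^\pm=e^{\pm i\varphi s}(2|s|\sin\varphi)^{\mp\zeta}.$$

In the supercritical case there is no turning point, and $w^+$ decays for $x>1$.

In the subcritical case, define $x_*(\theta)>0$ by $V(x_*)=-\cos\theta$. Near $x_t$ we use

$$\frac1{\sqrt{2\pi h}}\int\Pi(\theta)\,b(\theta)\exp\Big[is\theta-\frac ih\int_\pi^\theta x_*\,d\theta'\Big]d\theta,\tag{C3}$$

where $\Pi$ is a smooth cutoff equal to one near $\pi$, and

$$b=V'(x_*)^{-1/2}\exp\Big[-\lambda\int_\pi^\theta\frac{d\theta'}{x_*V'(x_*)}\Big].$$

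Apply $K$, write $V(x)-V(x_*)=(x-x_*)P(x,\theta)$, and integrate by parts. The amplitude becomes $ih[\partial_\theta(Pb)+\lambda b/x]$, which vanishes at $x=x_*$. A second integration by parts bounds the residual by $Bh^{3/2}$ per site. The terms containing $\Pi'$ have no stationary point and are smaller.

At a fixed distance above $x_t$, the integral is $O(Bh^2)$ and can be cut off. On a fixed interval below $x_t$, its stationary points are $\vartheta$ and $2\pi-\vartheta$. Since $\int_\varphi^\pi x_*d\theta=h\Theta/2$ and $2\lambda I(x_t)=\zeta T$, stationary phase gives

$$\frac{e^{i(\Theta/2-\pi/4)+\zeta T/2}\,w^++\mu\,e^{-i(\Theta/2-\pi/4)-\zeta T/2}\,w^-}{\sqrt{\sin\varphi}}+O(Bh).$$

Including the negative half-line by symmetry, the required behavior at $s\sim\pm h^{-1/2}$ is $e^++\varrho_\pm e^-$, where

$$\varrho_\pm=\pm i\mu\,e^{\mp i\Theta-\zeta T}.\tag{C4}$$

In the supercritical case $\varrho_\pm=0$.

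For $|s|\le2h^{-1/2}$, we replace $V$ by $-\cos\varphi$, with an error $O(h)$. The recurrence then has the exact solutions

$$u_s^{(1,2)}=is\int e^{is\theta}\phi(\theta)\,d\theta,\qquad\phi=\left|\frac{\sin[(\theta-\varphi)/2]}{\sin[(\theta+\varphi)/2]}\right|^\zeta,$$

integrated over $(-\varphi,\varphi)$ and $(\varphi,2\pi-\varphi)$, respectively. This follows by partial integration from $(\cos\theta-\cos\varphi)\phi'=-\lambda\phi$.

Put $t_\pm=e^{\pm i\pi\zeta/2}$, $g_+=1/\Gamma(1+\zeta)$ and $g_-=1/\Gamma(1-\zeta)$. The endpoint singularities give, for $s\to\pm\infty$,

$$u^{(1)}=t_\pm^{-1}\Big(\frac{e^+}{g_+}-\frac{e^-}{g_-}\Big)+O(B|s|^{-1/5}),\qquad u^{(2)}=-t_\pm\Big(\frac{e^+}{g_+}-\mu\frac{e^-}{g_-}\Big)+O(B|s|^{-1/5}).$$

The combinations with the required behavior are therefore

$$u^\pm=\frac{(\mu g_++\varrho_\pm g_-)\,t_\pm u^{(1)}+(g_++\varrho_\pm g_-)\,t_\pm^{-1}u^{(2)}}{\mu-1}.\tag{C5}$$

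Join $u^+$ to $w^++\varrho_+w^-$ by linear interpolation over $h^{-1/2}\le s\le2h^{-1/2}$, where they differ by $O(Bh^{1/10})$. In the subcritical case, join the result to the corresponding multiple of Eq. (C3) over a fixed interval of $x$.

In the norm $\|\cdot\|_{\rm in}$, the first interpolation contributes $O(Bh^{1/10})$ to the residual, and all other terms contribute $O(Bh^{1/2})$. Subtracting $K_+^{-1}$ of the residual gives an exact decaying solution $\Phi^+$. It is analytic in $\lambda$, and it equals $u^++O(Bh^{1/10})$ at $s=\nu-1$ and $s=\nu$. The same construction gives $\Phi^-$.

### 3. The Wronskian

The Wronskian $\{u,u'\}=u_su'_{s+1}-u_{s+1}u'_s$ of two solutions is independent of $s$. The asymptotic forms above give

$$\{u^{(1)},u^{(2)}\}=-\frac{2i(\mu-1)\sin\varphi}{g_+g_-}$$

for $\operatorname{Re}\zeta<1/10$, and hence throughout the strip by analyticity.

In particular, $u^+$ has Wronskian $-2i\sin\varphi$ with the solution $g_-(t_+u^{(1)}+t_+^{-1}u^{(2)})/(\mu-1)$, which is $O(B)$ at the central sites. Thus $|u^+_{\nu-1}|+|u^+_\nu|\ge1/B$, and $\Phi^+$ is not identically zero. The same holds for $\Phi^-$.

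Inserting Eqs. (C4) and (C5) and using $g_+g_-=\sin(\pi\zeta)/\pi\zeta$, we obtain

$$\{u^+,u^-\}=\frac{4\mu\sin\varphi}{\mu-1}\,D_\nu(\zeta).$$

Define $\tilde D_\nu$ by the same formula with $\Phi^\pm$ in place of $u^\pm$. Since

$$\{\Phi^+,\Phi^-\}=\Phi^+_{\nu-1}\Phi^-_\nu\,(1-m_+m_-),$$

Eq. (17) follows from Eq. (C2).
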